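\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}
\newcommand{\hO}{\widehat{O}}
\newcommand{\eps}{\varepsilon}

\title{Adaptive Shortest-Path Algorithms Parameterized by\\ Vertex Integrity and Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{All-Pairs Shortest Paths} on unweighted undirected graphs with small separators.
Bentert, Heeger, and Koana solved it in $O(\iota^{(\omega-1)/2}n^2)$ time on graphs of vertex integrity~$\iota$.
They asked whether $O(\iota^{\omega-2}n^2)$ time is possible, and whether fast matrix multiplication helps for the smaller parameters tree-depth and tree-width.

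We answer both questions with a deterministic $O(k^{\omega-2+\eps}n^2)$-time algorithm, for any fixed $\eps>0$, where $k$ is the tree-width.
No decomposition has to be given.
With rectangular matrix multiplication, the running time for $k=n^\kappa$ is $O(n^{2+\kappa^2/4+\eps})$.
We also compute the distances from $k$ sources, an exact distance oracle, and the girth in randomized $O(k^{\omega-1}n^{1+\eps})$ time.
The bound for $k$ sources matches a reduction from Boolean matrix multiplication.
\end{abstract}

\section{Introduction}

Research on ``FPT in P'' asks how structural parameters affect the running time of problems that are already solvable in polynomial time.
A natural goal is an \emph{adaptive} algorithm, one that gains from a small parameter and still matches the best general algorithm when the parameter is as large as the input.

We consider \textsc{All-Pairs Shortest Paths} (APSP) on unweighted undirected graphs with $n$ vertices and $m$ edges.
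Seidel~\cite{Sei} solved it in $n^{\omega+o(1)}$ time, where $\omega$ is the matrix multiplication exponent.
Alon and Yuster~\cite{AY} gave an adaptive algorithm for the vertex cover number.
Bentert, Heeger, and Koana~\cite{BHK} turned to the \emph{vertex integrity}~$\iota$.
They obtained adaptive algorithms for the girth, for four-vertex subgraphs, and for maximum matching.
For APSP their running time is $O(\iota^{(\omega-1)/2}n^2)$, which is not adaptive and exceeds $n^2$ by a factor of $\sqrt\iota$ even if $\omega=2$.
They left two questions open.
Can APSP be solved in $O(\iota^{\omega-2}n^2)$ time?
Is fast matrix multiplication of use when only the tree-depth $\td$ or the tree-width $\tw$ is small?
Since $\tw<\td\le\iota$, an adaptive algorithm for tree-width settles both.

\subparagraph*{Our approach.}
The algorithm of~\cite{BHK} computes min-plus products across a separator, and these products are its bottleneck.
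We run breadth-first searches instead.
The edges of a graph of tree-width $k$ are covered by $O(n/k)$ sets of $O(k)$ vertices, and we cover the edges of each set by clusters of diameter $O(\log k)$.
A search crosses a cluster in $O(\log k)$ rounds, so each cluster has little work to do for each source.
This work can be done by matrix multiplication if many searches need it in the same round, which is the case when there are few rounds.
To keep the number of rounds small, we first compute the distances from a small set that meets all long shortest paths.
By symmetry, every source then knows its distances to this set.
Its search can therefore be cut into short pieces that run simultaneously.

\subparagraph*{Main results.}
Let $\MM(x,y,z)$ be the cost of multiplying an $x\times y$-matrix by a $y\times z$-matrix (see Section~\ref{sec:prelim}).
Our first result (Theorem~\ref{thm:tw}) is that APSP on graphs of tree-width $k$ can be solved deterministically in time
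\[
 O\Big(\frac nk\,\MM(k,k,n)\,k^\eps\Big)\subseteq O(k^{\omega-2+\eps}n^2).
\]
No factor of $\log n$ is hidden here.
If $\omega$ stands for any constant above the true exponent, so that multiplication takes $O(n^\omega)$ time as in~\cite{BHK}, then this is the bound they asked for.
By the recent bounds on matrix multiplication~\cite{OAI,Uzn,ABZ}, the running time for $k=n^\kappa$ is $O(k^{\kappa/4+\eps}n^2)$.
The same bounds give $k^{5/8}n^2$ for the algorithm of~\cite{BHK} and $n^{9/4}$ for that of Seidel, so we improve on both for every $0<\kappa<1$.
For $k=\sqrt n$, the best exponent drops from $2.25$ to $2.0625$.
The algorithm only needs a cover of the edges by few small vertex sets (Theorem~\ref{thm:cover}), so it also applies to many graphs of large tree-width.

Second, we consider $p\ge k$ sources, which may have arbitrary initial distances, and integer edge lengths up to $M$.
We give a randomized algorithm with running time $O(M\frac nk\MM(k,k,p)\,n^\eps)$ (Theorem~\ref{thm:multi}).
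For $M=1$, this matches a reduction from Boolean matrix multiplication for all $k$ and $p\ge k$.
It yields a distance oracle and the girth in $O(k^{\omega-1}n^{1+\eps})$ time.

For APSP itself, the corresponding reduction only gives the smaller lower bound $\MM(n,k,n)$.
We attain this bound on graphs of diameter $n^{o(1)}$, but not in general.

\subparagraph*{Previous work on shortest paths and tree-width.}
As $m\le kn$, breadth-first search solves APSP in $O(kn^2)$ time; see~\cite{PWK} for weighted graphs.
The algorithms of Iwata et al.~\cite{IOO} compute distance labels and the girth in $k^2n\log^{O(1)}n$ time.
Solomonik~\cite{Sol} factorizes matrices of tree-width $k$ in $O(k^{\omega-1}n)$ time.
We do not treat maximum matching, for which an almost-linear-time algorithm has been announced~\cite{OAIm}.

The closest work in technique is by Saha, Xu, and Ye~\cite{SXY}, who compute the distances from $p$ sources in a general graph in $\MM(p,n,n)\,n^{o(1)}$ time.
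They also use a low-diameter decomposition to group the steps of many searches into matrix products.
Their bound does not improve when the graph has small separators.
We further use ball growing~\cite{Awe}, sets that hit long shortest paths~\cite{UY,Zwi}, and passes through a hierarchy of such sets in the spirit of Chan, Vassilevska Williams, and Xu~\cite{CVX}.
Propagating distances up and down a tree decomposition is standard~\cite{CZ}.

\section{Preliminaries}\label{sec:prelim}

All graphs are undirected, and they are unweighted outside Section~\ref{sec:multi}.
We write $[j]=\{1,\dots,j\}$, and logarithms are binary.
The adjacency matrix of $G=(V,E)$ is $A$, and $A[C]$ is its restriction to the rows and columns in $C$.
The \emph{diameter} of a vertex set is the largest distance in the whole graph between two of its vertices.
We work on a word RAM with $O(\log n)$-bit words.
A running time of $\hO(f)$ means that $O(fn^\eps)$ can be achieved for every fixed $\eps>0$.
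Randomized algorithms are correct with high probability, that is, with probability $1-n^{-c}$ for any desired constant~$c$.

\subparagraph*{Graph parameters.}
The \emph{vertex integrity} is the minimum, over all $S\subseteq V$, of $|S|$ plus the size of a largest component of $G-S$.
A \emph{tree decomposition} assigns a set of vertices, a \emph{bag}, to each node of a tree.
Every vertex and every edge must lie in a bag, and the bags containing any one vertex must form a subtree.
Its width is the largest bag size minus one, and the \emph{tree-width} is the smallest possible width.
As usual, we assume that tree decompositions have $O(n)$ nodes.
We use three algorithms for finding them.
\begin{itemize}
\item Given $k$, one can deterministically find a decomposition of width $O(k^2)$, or conclude that $\tw\ge k$, in $O(k^7n\log n)$ time~\cite{FLSPW}.
\item A decomposition of width $O(\tw\cdot\log^3n)$ can be found deterministically in $\hO(n^2)$ time~\cite[Corollary~D.7]{CS}, and in randomized $\hO(n+m)$ time~\cite{BGS}.
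\end{itemize}

\subparagraph*{Decomposition.}
A \emph{$(b,k)$-cover} is a family of at most $b$ sets of at most $k$ vertices each, such that every vertex and every edge lies in one of the sets.
Its existence implies $n\le bk$ and $m\le bk^2$.

A \emph{separator tree} is a rooted tree together with a partition of $V$ into possibly empty sets $S_t$, one for each node $t$.
We require that an edge joins $S_t$ and $S_{t'}$ only if one of $t,t'$ is an ancestor of the other.
Every node counts as its own ancestor and descendant.

\begin{lemma}\label{lem:dec}
Given a tree decomposition with bags of size at most $k\le n$, we can compute
\begin{enumerate}
\item[(a)] an $(n/k+1,4k)$-cover in $O(kn)$ time, and
\item[(b)] in $O(kn+n\log n)$ time, a separator tree with $O(n/k)$ nodes, depth $O(\log n)$, at most three children per node, and $|S_t|\le4k$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
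Root the decomposition, make it binary by copying bags, and charge each vertex to the topmost bag containing it.
Going bottom-up, cut off the remaining subtree at a node as soon as its total charge is at least $k$.
Every piece has charge at most $3k$, and all pieces but one have charge at least $k$.
A vertex in a bag of a piece is charged to that piece or lies in its top bag.
Merging the bags of each piece thus gives a tree decomposition with at most $n/k+1$ bags of size at most $4k$.
This proves~(a).

For (b), copy bags of the new decomposition until its maximum degree is three.
Choose a centroid as the root and recurse on the at most three remaining subtrees.
The nodes whose bags contain a vertex $v$ are connected in the decomposition.
Hence the first of them to be chosen, say $t$, becomes an ancestor of all the others, and we put $v$ into $S_t$.
The two endpoints of an edge share a bag, so their nodes are ancestors of a common node.
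\end{proof}

\subparagraph*{Basic operations in matrix multiplication time.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$-matrix by an $n^b\times n^c$-matrix, so that $\omega=\omega(1,1,1)\in[2,3]$.
This function is symmetric, homogeneous, monotone, and convex.
Moreover, $\omega(a,b,c)\ge a+c$ with equality for $b=0$, and $\omega(1,1,c)-c\to1$ as $c\to\infty$~\cite{LR}.
For $x,y,z\ge1$, define
\[
 \MM(x,y,z)=2^{\omega(\log x,\log y,\log z)}.
\]
Multiplying one argument by $\lambda\ge1$ increases $\MM$ by a factor of at most $\lambda$.
For fixed $\eps>0$, a product of Boolean or zero-one integer matrices of shape $x\times y\times z$ takes $O(\MM(x,y,z)(xyz)^\eps)$ time.
For numerical statements only, we use that $\omega(1,1,c)\le1+c+1/(4c)$ for $c\ge1/2$~\cite{Uzn,ABZ}.
For $k=n^\kappa\le n$, this gives $\frac nk\MM(k,k,n)\le n^{2+\kappa^2/4}$.

\begin{lemma}\label{lem:growth}
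Let $k,y,z\ge1$. Then
\begin{enumerate}
\item[(a)] $\MM(yk,yk,z)\ge y\MM(k,k,z)$, and
\item[(b)] $\MM(k,k,yz)\ge y^{\omega/3}\MM(k,k,z)$ if $z\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a convex function lies above a line and touches it at $s_0$, then its difference quotients on $[s_0,\infty)$ are at least the slope of the line.
For (a), apply this to $\omega(s,s,c)\ge s+c$ with $s_0=0$.
For (b), averaging the three cyclic shifts of $(a,a,s)$ gives $\omega(a,a,s)\ge\omega\cdot(2a+s)/3$, with equality at $s_0=a$.
\end{proof}

The \emph{min-plus product} is defined by $(X\star Y)[i,j]=\min_\ell (X[i,\ell]+Y[\ell,j])$.
We use two known results, with all parameters polynomially bounded in $n$.
A min-plus product of shape $x\times y\times z$ with entries in $\{0,\dots,M\}\cup\{\infty\}$ takes $\hO(M\cdot\MM(x,y,z))$ time~\cite{AGM,Zwi}.
The algorithm of Shoshan and Zwick~\cite{SZ,EWS} solves APSP on an undirected $q$-vertex graph with edge lengths in $[M]$ in $\hO(Mq^\omega)$ time.
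Both are deterministic.

\subparagraph*{Clusters and hitting sets.}
An \emph{$r$-hitting set} is a vertex set that meets every shortest path with $r$ vertices.

\begin{lemma}\label{lem:ball}
Given a graph with $q\ge2$ vertices, we can compute in linear time
\begin{enumerate}
\item[(a)] vertex sets of total size at most $2q$ and diameter at most $2\log q+2$ such that every edge lies in one of them, and
\item[(b)] for a given integer $r\ge1$, an $r$-hitting set of size at most $4q\log q/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $0<\delta\le1$ and repeat the following while vertices remain.
Pick a vertex, and let $B_i$ be the ball of radius $i$ around it in the remaining graph.
Take the smallest $i\ge0$ with $|B_{i+1}|\le(1+\delta)|B_i|$, record $I=B_i$ and $C=B_{i+1}$, and delete $I$.
Only edges incident to $I$ are scanned, so the total time is linear.
From $(1+\delta)^i\le q$ we get $i\le\delta^{-1}\log q$.
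The sets $I$ partition the vertices, and each edge lies in the set $C$ recorded when it loses its first endpoint.
With $\delta=1$, the sets $C$ prove~(a).

For (b), take all vertices if $r<4\log q$.
Otherwise, let $\delta=4\log q/r$ and let $R$ be the union of the sets $C\setminus I$, so that $|R|\le\delta q$.
An edge between two different sets $I$ has an endpoint in $R$.
Hence a path avoiding $R$ stays in one set $I$, and its ends are at distance at most $r/2<r-1$.
It is therefore not a shortest path with $r$ vertices.
\end{proof}

\section{All-Pairs Shortest Paths}\label{sec:apsp}

This section proves the following two theorems.
In both, $\eps>0$ is an arbitrary constant and $2\le k\le n$.

\begin{theorem}\label{thm:tw}
Given a graph of tree-width at most $k$, we can solve APSP deterministically in $O(\frac nk\MM(k,k,n)\,k^\eps)\subseteq O(k^{\omega-2+\eps}n^2)$ time.
In particular, this holds for graphs of tree-depth or vertex integrity at most $k$.
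\end{theorem}

\begin{theorem}\label{thm:cover}
Given a graph and a $(b,k)$-cover, we can solve APSP deterministically in $O(b\MM(k,k,n)\,k^\eps)$ time.
\end{theorem}

The bound in Theorem~\ref{thm:cover} is the cost of multiplying $A$ by one $n\times n$-matrix, handling one set of the cover at a time.

\paragraph*{Organization.}
Section~\ref{ss:batch} contains the main subroutine.
We prove Theorem~\ref{thm:cover} in Section~\ref{ss:cover} and derive Theorem~\ref{thm:tw} in Section~\ref{ss:tw}.

\subsection{Running many searches at once}\label{ss:batch}

Fix a $(b,k)$-cover and apply Lemma~\ref{lem:ball}(a) to $G[B]$ for every set $B$ of the cover that has at least two vertices.
We call the resulting sets \emph{clusters}.
Every edge lies in a cluster.
Each cluster has at most $k$ vertices and diameter at most $\Delta=\lfloor2\log k\rfloor+2$, and the clusters have total size at most $2bk$.
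We compute the clusters and their adjacency matrices once, in $O(n^2+bk^2)\subseteq O(bkn)$ time.
Let $T(k,x)\ge k^2+kx$ bound the time for a Boolean product of shape $k\times k\times x$.

\begin{lemma}\label{lem:extend}
Let $P,K\subseteq V$ and let $r,x\ge1$ be integers.
Given $\dist(s,v)$ for all $s\in P$ and $v\in K$, we can compute in time
\[
 O\Big(b\Big(r+\frac{|P|\log^2k}{x}\Big)T(k,x)\Big)
\]
a $P\times V$-matrix $F$ with $F[s,u]\ge\dist(s,u)$.
Equality holds whenever some shortest $s$-$u$-path contains a vertex $v\in K\cup\{s\}$ with $\dist(v,u)\le r$.
In particular, it holds for all pairs if $K$ is an $r$-hitting set.
\end{lemma}
\begin{proof}
For $s\in P$ and an integer $a\ge0$, consider the set of \emph{seeds}
\[
 K_{s,a}=\{v\in K\cup\{s\}: ar\le\dist(s,v)<(a+1)r\}.
\]
If it is nonempty, we call $\sigma=(s,a)$ a \emph{search} and define
\[
 \tau_\sigma(u)=\min_{v\in K_{s,a}}\big(\dist(s,v)+\dist(v,u)\big)-ar .
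\]
The search \emph{reaches} $u$ if $\tau_\sigma(u)\le2r$.
We let $F[s,u]$ be the minimum of $ar+\tau_{(s,a)}(u)$ over all searches $(s,a)$ that reach $u$, and $\infty$ if there is none.

We first check that $F$ has the claimed properties.
The triangle inequality gives $F[s,u]\ge\dist(s,u)$.
If $v$ is as in the statement and $v\in K_{s,a}$, then $\tau_{(s,a)}(u)=\dist(s,u)-ar<2r$, so equality holds.
If $K$ is an $r$-hitting set, then a shortest $s$-$u$-path either has fewer than $r$ vertices, in which case we take $v=s$, or it has a vertex of $K$ among its last $r$ vertices.

Next, we show that the searches overlap little.
Let $L^i_\sigma=\{u:\tau_\sigma(u)=i\}$ for $0\le i\le2r$.
If $(s,a)$ reaches $u$, then $u$ is within distance $2r$ of a seed and
\begin{equation}\label{eq:window}
 ar-2r\le\dist(s,u)\le ar+2r .
\end{equation}
Thus, for fixed $s$, a vertex is reached by at most five searches, and their values of $a$ are distinct modulo~$5$.
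Call $\sigma$ \emph{active} for a cluster $C$ in round $i\in[2r]$ if $L^{i-1}_\sigma$ meets $C$.
Let $n_{C,i}$ be the number of such searches.
Both $\dist(s,\cdot)$ and $\tau_\sigma$ change by at most one along an edge, so they vary by at most $\Delta$ on $C$.
By~\eqref{eq:window}, at most $\Delta+5$ searches of each source reach a vertex of $C$, and each is active for $C$ in at most $\Delta+1$ rounds.
Hence
\begin{equation}\label{eq:active}
 \sum_{i}n_{C,i}=O(|P|\log^2k).
\end{equation}

The layer $L^0_\sigma$ consists of the seeds $v$ with $\dist(s,v)=ar$.
For $i\ge1$, the layer $L^i_\sigma$ consists of the neighbors of $L^{i-1}_\sigma$ and the seeds $v$ with $\dist(s,v)=ar+i$, except for those in earlier layers.
In round $i$, we find these neighbors for all searches together.
\begin{enumerate}
\item For each cluster $C$, divide its active searches into $\lceil n_{C,i}/x\rceil$ groups of at most $x$ searches.
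Each group defines a \emph{job} of size $|C|$.
The job is to multiply $A[C]$ by the matrix whose columns are the indicator vectors of the sets $L^{i-1}_\sigma\cap C$.
\item Pack the jobs into bins of capacity $k$, opening a new bin whenever the next job does not fit.
\item Execute all jobs of a bin with one Boolean product of shape $k\times k\times x$.
The left factor is block diagonal with blocks $A[C]$.
In the right factor, the right factors of the jobs are stacked and padded with zeros.
\end{enumerate}
Every edge lies in a cluster, so all neighbors are found.

It remains to bound the running time.
Two consecutive bins of a round have total size more than $k$.
By~\eqref{eq:active}, the number of products is therefore at most
\[
 2r+\frac2k\sum_C|C|\sum_{i}\Big(1+\frac{n_{C,i}}x\Big)=O\Big(b\Big(r+\frac{|P|\log^2k}x\Big)\Big).
\]
Writing down the factors and reading the result takes $O(k^2+kx)$ time per product.
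We store the nonempty layers as lists and sort the seeds into buckets by round.
By~\eqref{eq:window}, one bit for each triple $(s,a\bmod5,u)$ records whether $u$ is in an earlier layer.
Passing each vertex of each layer to the clusters that contain it takes $O(|P|bk)$ time in total, and scanning the clusters takes $O(bk)$ time per round.
All of this is within the claimed bound.
\end{proof}

\subsection{Graphs with a given cover}\label{ss:cover}

When $k$ is small, one application of Lemma~\ref{lem:extend} suffices.

\begin{lemma}\label{lem:small}
For every $\eps>0$ there is an $\eta>0$ such that, given a $(b,k)$-cover with $2\le k\le n^\eta$, we can solve APSP in $O(bk^{1+\eps}n)$ time.
\end{lemma}
\begin{proof}
Choose an integer $c$ with $\omega(1,1,c)<c+1+\eps/2$, and set $\eta=1/(c+2)$, $x=k^c$, and $r=k\lceil\log n\rceil$.
Then $T(k,x)=O(xk^{1+\eps/2})$ and $rx=O(n)$.
Lemma~\ref{lem:ball}(b) gives an $r$-hitting set $R$ with $|R|\le4n/k$.
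Breadth-first searches from all vertices of $R$ take $O(|R|\,bk^2)=O(bkn)$ time.
By symmetry, we can now apply Lemma~\ref{lem:extend} with $P=V$ and $K=R$.
It returns all distances in $O(b\frac nx\log^2k\cdot T(k,x))\subseteq O(bk^{1+\eps}n)$ time.
\end{proof}

For larger $k$, we use a sequence of hitting sets.
Longer searches are then run from fewer sources.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Since $\MM(k,k,n)\ge kn$, Lemma~\ref{lem:small} covers the case $k\le n^\eta$.
For $k>n^\eta$, it suffices to achieve $\hO(b\MM(k,k,n))$ time.
Let $h$ be the largest power of two with $h\le\sqrt{n/k}$.
The algorithm is as follows.
\begin{enumerate}
\item For $r=1,2,4,\dots,h$, compute an $r$-hitting set $R_r$ with $|R_r|\le4n\log n/r$. Note that $R_1=V$.
\item\label{s:short} Apply Lemma~\ref{lem:extend} with $P=R_h$, $K=\emptyset$, and depth $h$.
Build a graph $G'$ on $R_h$ that has an edge $uv$ of length $\dist(u,v)$ whenever $1\le\dist(u,v)\le h$.
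\item\label{s:sz} Solve APSP on $G'$ with the algorithm of Shoshan and Zwick.
\item\label{s:top} Apply Lemma~\ref{lem:extend} with $P=K=R_h$ and depth $h$.
\item\label{s:down} For $r=h/2,h/4,\dots,1$, apply Lemma~\ref{lem:extend} with $P=R_r$, $K=R_{2r}$, and depth $2r$.
\end{enumerate}
Here ``depth'' refers to the parameter $r$ of the lemma.

We begin with correctness.
Step~\ref{s:short} finds every distance from $R_h$ that is at most $h$, and it overestimates or finds the others, so $G'$ can be built.
On a shortest path of $G$, consecutive vertices of $R_h$ are at distance at most $h$.
Thus the distances in $G'$ equal those in $G$, and Step~\ref{s:top} yields all distances from $R_h$.
Suppose that all distances from $R_{2r}$ are known.
They include the distances between $R_r$ and $R_{2r}$, so the next iteration of Step~\ref{s:down} has its input and yields all distances from $R_r$.
In the end, we know all distances from $R_1=V$.

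Now consider the running time.
The first step takes $O((n+m)\log n)$ time.
In a call with $P=R_r$, the depth is at most $2r$, and we choose $x=\lceil n/r^2\rceil$.
Then $|P|/x\le4r\log n$, so the call takes $\hO(br\MM(k,k,n/r^2))$ time.
As $n/r^2\ge k$, Lemma~\ref{lem:growth}(b) gives
\[
 r\MM(k,k,n/r^2)\le r^{1-2\omega/3}\MM(k,k,n)\le\MM(k,k,n).
\]
There are $O(\log n)$ calls.
Finally, let $y=n/k\le b$, so that $h=\Theta(\sqrt y)$.
Step~\ref{s:sz} takes $\hO(h(n/h)^\omega)=\hO(y^{(1+\omega)/2}k^\omega)$ time.
By $\omega\le3$ and Lemma~\ref{lem:growth}(b) with $z=k$,
\[
 y^{(1+\omega)/2}k^\omega\le y\cdot y^{\omega/3}\MM(k,k,k)\le b\MM(k,k,n).\qedhere
\]
\end{proof}

\subsection{Parameterizing by tree-width}\label{ss:tw}

If a decomposition of width $O(k)$ is given, then Theorem~\ref{thm:tw} follows from Lemma~\ref{lem:dec}(a) and Theorem~\ref{thm:cover}.
We show that approximate decompositions are good enough.

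\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:growth}(a), the quantity $\frac nk\MM(k,k,n)$ is nondecreasing in $k$, so we may assume that $k=\max\{\tw,2\}$.
This quantity lies between $n^2$ and $(n/k)^2k^\omega$.
Let $\eta$ be given by Lemma~\ref{lem:small} for $\eps/2$, let $\eta'=\min\{\eta/3,1/8\}$, and assume that $n$ is sufficiently large.

Run the algorithm of~\cite{FLSPW} with parameters $2,4,8,\dots$ up to $n^{\eta'}$, and stop when it returns a decomposition.
This takes $O(n^2)$ time.
If it succeeds, then it does so with a parameter of at most $\min\{2k,n^{\eta'}\}$.
Lemma~\ref{lem:dec}(a) then gives an $(O(n/k'),k')$-cover with $k'=O(k^2)$ and $k'\le n^\eta$.
Lemma~\ref{lem:small} solves APSP in $O(k'^{\,\eps/2}n^2)\subseteq O(k^\eps n^2)$ time.

Otherwise, $k\ge n^{\eta'}/2$.
We compute a decomposition of width $O(k\log^3n)$ in $\hO(n^2)$ time~\cite{CS} and apply Lemma~\ref{lem:dec}(a) and Theorem~\ref{thm:cover}.
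The total time is $\hO(\frac nk\MM(k,k,n))$, and the hidden factor can be made $O(k^\eps)$.
\end{proof}

\section{Multiple-Source Shortest Paths}\label{sec:multi}

The algorithm above computes the distances from a large hitting set even if only a few sources are of interest.
We now avoid this by making fuller use of the separators.

Let $D$ be the distance matrix of $G$, and let $W$ be a $V\times[p]$-matrix whose entries are nonnegative integers or $\infty$.
A column of $W$ assigns initial distances to the vertices, and the same column of $D\star W$ contains the resulting shortest distances.
A column with a single $0$ and otherwise $\infty$ describes an ordinary source.
Throughout this section, $p$, the edge lengths, and the finite entries of $W$ are bounded by a polynomial in $n$.

\begin{theorem}\label{thm:multi}
Let $G$ have tree-width at most $k\le n$ and edge lengths in $[M]$, and let $p\ge k$.
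We can compute $D\star W$ in randomized $\hO(M\frac nk\MM(k,k,p))$ time.
\end{theorem}

In particular, the distances from $k$ sources take $\hO(Mk^{\omega-1}n)$ time, and APSP with edge lengths in $[M]$ takes $\hO(Mk^{\omega-2}n^2)$ time.

\subsection{Multiplying by a distance matrix}

We first treat a graph without any separators.
The entries of $W$ may be far larger than $M$, but only the differences between nearby vertices matter.

\begin{lemma}\label{lem:dense}
Let $H$ be a graph with $q\le n$ vertices, edge lengths in $[M]$, and distance matrix $D_H$.
For a matrix $W$ with $p$ columns, we can compute $D_H\star W$ in randomized $\hO(M(q^\omega+\MM(q,q,p)))$ time.
\end{lemma}
\begin{proof}
Compute $D_H$ with the algorithm of Shoshan and Zwick.
Give each vertex a uniformly random rank in $[0,1]$.
For $0\le i\le L=\lceil\log q\rceil$, let $Y_i$ be the set of vertices of rank at most $c\log n/2^i$, where $c$ is a large constant.
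Then $V(H)=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_L$.
For the analysis, fix one shortest path for each connected pair of vertices.
With high probability, $|Y_i|=O(q\log n/2^i)$, and any $2^i$ consecutive vertices of a fixed path include a vertex of $Y_i$.

Let $F^*=D_H\star W$.
We maintain a matrix $F\ge F^*$, initially $W$, whose entries only decrease.
Call $(v,j)$ \emph{final} if $F[v,j]=F^*[v,j]<\infty$.
We use an operation $\textsc{Relax}(i)$ with the following guarantee.
Suppose that $u,v\in Y_i$, that $D_H[u,v]\le2^{i+1}M$, and that $F^*[u,j]=F^*[v,j]+D_H[u,v]$.
If $(v,j)$ is final before the operation, then $(u,j)$ is final after it.

To implement it, apply Lemma~\ref{lem:ball}(a) to the graph on $Y_i$ that joins vertices at distance at most $2^{i+1}M$.
We obtain sets $C$ of total size at most $2|Y_i|$ and of diameter at most $\Lambda=O(2^iM\log n)$ in $H$.
For each $C$ and $j$, let $\mu_{C,j}=\min_{v\in C}F[v,j]$.
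As $F^*[\cdot,j]$ varies by at most $\Lambda$ on $C$, every final entry in $C$ is at most $\mu_{C,j}+\Lambda$.
Form a $C\times[p]$-matrix with the entries $F[v,j]-\mu_{C,j}$, using $\infty$ if $F[v,j]$ is infinite or the difference exceeds $\Lambda$.
Stack these matrices and take the min-plus product with the block-diagonal matrix that has blocks $D_H[C]$ and is $\infty$ elsewhere.
Add the values $\mu_{C,j}$ back, and lower the entries of $F$ accordingly.
This preserves $F\ge F^*$ and provides the guarantee, because $u$ and $v$ lie in a common set $C$.
By Lemma~\ref{lem:growth}(a), the time is
\[
 \hO\big(q^2+2^iM\MM(\lceil q/2^i\rceil,\lceil q/2^i\rceil,p)\big)\subseteq\hO(M\MM(q,q,p)).
\]

The algorithm calls $\textsc{Relax}(i)$ for $i=0,1,\dots,L$ and then for $i=L-1,\dots,0$.
Consider a finite entry $F^*[u,j]=W[s,j]+D_H[s,u]$, and let $\pi$ be the fixed $s$-$u$-path.
Every vertex $v$ of $\pi$ satisfies $F^*[v,j]=W[s,j]+D_H[s,v]$.
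In particular, $(s,j)$ is final from the start.
Let $\ell$ be the largest index such that $\pi$ meets $Y_\ell$.
For $i\le\ell$, let $s_i$ and $u_i$ be the first and the last vertex of $\pi$ in $Y_i$.
For $i<\ell$, the subpaths from $s_i$ to $s_{i+1}$ and from $u_{i+1}$ to $u_i$ have at most $2^{i+1}$ edges.
The whole path has fewer than $2^{\ell+1}$ edges.
Hence the calls make column $j$ final at $s_1,\dots,s_\ell,u_\ell,\dots,u_0=u$, in this order.
\end{proof}

\subsection{Using the separator tree}

We compute a tree decomposition with bags of size $O(k\log^3n)$ in $\hO(kn)$ time~\cite{BGS}.
Polylogarithmic factors in $k$ do not affect our bounds, so we write $k$ for an upper bound on the bag size and pad $W$ to at least $k$ columns.
Take the separator tree from Lemma~\ref{lem:dec}(b).
For a node $t$, let $\nu_t$ be its number of descendants.
Let $V_t$ and $U_t$ be the unions of the sets $S_{t'}$ over the descendants and over the ancestors of $t$, respectively, and let $G_t=G[U_t\cup V_t]$.
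Then
\begin{equation}\label{eq:sizes}
 |U_t|=O(k\log n),\qquad |V_t|\le4k\nu_t,\qquad \sum_t\nu_t=O\Big(\frac nk\log n\Big).
\end{equation}
We will replace $G_t$ by a graph with about $k$ vertices and edge lengths at most $\nu_tM$.
The last bound in~\eqref{eq:sizes} pays for the longer edges.

Give each vertex of $G$ a uniformly random rank in $[0,1]$.
Let $Q_t$ consist of $U_t$ and the vertices of $V_t$ of rank at most $c\log n/\nu_t$.
Fix one shortest path in $G_t$ for each connected pair of its vertices.
With high probability, $|Q_t|=O(k\log n)$, and any $\nu_t$ consecutive vertices of such a path include a vertex of $Q_t$.
We assume this from now on.
Let $X_t$ be the union of $U_t$ and the sets $Q_{t'}$ of the children $t'$ of $t$.
Since $\nu_{t'}\le\nu_t$, we have $Q_t\subseteq X_t$.
Note also that $U_t\subseteq Q_{t'}$ and $X_t\cap V_{t'}\subseteq Q_{t'}$.

Define a graph $H_t$ on $X_t$ as follows.
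It contains the edges of $G[U_t]$.
For each child $t'$ and all distinct $u,v\in Q_{t'}$ with $\dist_{G_{t'}}(u,v)\le\nu_{t'}M$, it also contains an edge $uv$ of length $\dist_{G_{t'}}(u,v)$.

\begin{lemma}\label{lem:portal}
For all $u,v\in X_t$, we have $\dist_{H_t}(u,v)=\dist_{G_t}(u,v)$.
\end{lemma}
\begin{proof}
Each edge of $H_t$ stands for a path of the same length in $G_t$.
Conversely, cut a shortest $u$-$v$-path in $G_t$ at its vertices in $U_t$.
Each piece is an edge of $G[U_t]$, or it lies in $G_{t'}$ for a child $t'$ and has both ends in $Q_{t'}$.
Replace a piece of the second kind by the fixed shortest path in $G_{t'}$, and cut that path at its vertices in $Q_{t'}$.
The resulting parts have at most $\nu_{t'}$ edges each, so they correspond to edges of $H_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $F^*=D\star W$.
We make three passes over the tree.
\begin{enumerate}
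\item Going up, build $H_t$ and solve APSP on it.
By Lemma~\ref{lem:portal}, this gives the distances in $G_t$ between the vertices of $Q_t$, which the parent needs.
\item Going up, compute $F_t=D_{H_t}\star W_t$.
Here $W_t[v,j]$ is the smallest of the following values: $W[v,j]$ if $v\in S_t$, and $F_{t'}[v,j]$ for each child $t'$ with $v\in Q_{t'}$.
If there is no such value, then it is $\infty$.
\item Going down, compute the rows $X_t$ of $F^*$.
At the root, they are given by $F_t$.
For a node $t$ with parent $t^+$, they are given by $D_{H_t}\star W'_t$, where $W'_t$ arises from $F_t$ by replacing the rows in $U_{t^+}$ with those of $F^*$.
\end{enumerate}

For the second pass, we claim that
\[
 F_t[v,j]=\min_{s\in V_t}\big(W[s,j]+\dist_{G_t}(s,v)\big)\qquad\text{for all }v\in X_t .
\]
By induction, every finite value on the left is attained by a walk in $G_t$ from some $s\in V_t$.
Conversely, consider a shortest $s$-$v$-path in $G_t$.
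If $s\in S_t$, then $W_t[s,j]\le W[s,j]$ and Lemma~\ref{lem:portal} applies.
Otherwise, $s\in V_{t'}$ for a child $t'$.
The first vertex $u$ of the path in $X_t$ lies in $Q_{t'}$, and the part up to $u$ lies in $G_{t'}$.
Induction accounts for this part and Lemma~\ref{lem:portal} for the rest.

In the third pass, the claim settles the root, where $V_t=V$.
At other nodes, all computed values are at least those of $F^*$.
Consider a path that attains $F^*[v,j]$ for some $v\in X_t$.
If it avoids $U_{t^+}$, then it lies in $G[V_t]$ and $W'_t[v,j]=F^*[v,j]$.
Otherwise, let $u$ be its last vertex in $U_{t^+}$.
The part from $u$ to $v$ lies in $G_t$, so $F^*[v,j]=W'_t[u,j]+\dist_{H_t}(u,v)$.
Every vertex belongs to some $X_t$, so all of $F^*$ is found.

The graph $H_t$ has $O(k\log n)$ vertices and edge lengths at most $\nu_tM$.
By Lemma~\ref{lem:dense} and $p\ge k$, node $t$ takes $\hO(\nu_tM\MM(k,k,p))$ time.
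Summing with~\eqref{eq:sizes} completes the proof.
\end{proof}

\subsection{Distance oracles, short cycles, and small diameter}

Write $\dist_t$ for the distance in $G[V_t]$.
The preceding proof applies to $G[V_t]$ with the subtree rooted at $t$.
It computes $\dist_t(s,u)$ for all $s\in S_t$ and $u\in V_t$ in $\hO(\nu_tMk^\omega)$ time.
For all nodes together, this takes $\hO(Mk^{\omega-1}n)$ time.
These values are the usual separator-based distance labels~\cite{GPPR}.

\begin{corollary}\label{cor}
Let $G$ have tree-width at most $k\le n$.
There are randomized algorithms that
\begin{enumerate}
\item[(a)] for edge lengths in $[M]$, build in $\hO(Mk^{\omega-1}n)$ time an exact distance oracle with query time $k\log^{O(1)}n$,
\item[(b)] for unweighted $G$, compute the girth in $\hO(k^{\omega-1}n)$ time, and
\item[(c)] for unweighted $G$ of diameter $d$, solve APSP in $\hO(d\MM(n,k,n))$ time.
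\end{enumerate}
\end{corollary}
\begin{proof}
A path or cycle lies in $G[V_t]$, where $t$ is the highest node such that it meets $S_t$.
Hence
\begin{equation}\label{eq:label}
 \dist(u,v)=\min_{t:\,u,v\in V_t}\ \min_{s\in S_t}\big(\dist_t(s,u)+\dist_t(s,v)\big),
\end{equation}
which proves (a).

For (b), we use the criterion of Itai and Rodeh~\cite{IR}.
Let $s\in S_t$ and $\dist_t(s,u)=i<\infty$.
If $u$ has a neighbor in $V_t$ at distance $i$ from $s$, then there is a cycle of length at most $2i+1$.
If it has two neighbors in $V_t$ at distance $i-1$, then there is a cycle of length at most $2i$.
A shortest cycle contains no shortcut, so for suitable $t$ and $s$, a vertex opposite to $s$ on it certifies its exact length.
As in~\cite{Sei}, the distances of the neighbors of $u$ are distinguished by their residues modulo~$3$.
It thus suffices to multiply $A[V_t]$ by three zero-one matrices with $|S_t|$ columns.
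The matrix $A[V_t]$ has $O(\nu_t\log n)$ nonzero blocks of size $O(k)\times O(k)$, so this takes $\hO(\nu_tk^\omega)$ time.

For (c), we may replace labels larger than $d$ by $\infty$ in~\eqref{eq:label}.
Node $t$ then requires one min-plus product, which takes $\hO(d\MM(|V_t|,k,|V_t|))$ time.
By Lemma~\ref{lem:growth}(a), this is $\hO(d\frac{|V_t|}n\MM(n,k,n))$, and the sets $V_t$ on one level of the tree are disjoint.
The same lemma gives $k^{\omega-1}n\le\MM(n,k,n)$, which covers the time for the labels.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We record what the standard encoding of Boolean products as paths of length two gives for these problems.
It already applies to vertex integrity.

\begin{proposition}\label{prop:lower}
There are linear-time reductions, each to one unweighted graph of vertex integrity $O(k)$,
\begin{enumerate}
\item[(a)] from $\nu$ independent Boolean products of shape $k\times k\times p$ to computing $D\star W$ with $p$ columns on $2k\nu$ vertices,
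\item[(b)] from $\nu$ independent Boolean products of shape $k\times k\times k$ to computing the distances from $k$ sources on $2k\nu+k$ vertices, and
\item[(c)] from a Boolean product of shape $n\times k\times n$ to APSP on a graph with $2n+k+2$ vertices and diameter at most three.
\end{enumerate}
\end{proposition}
\begin{proof}
For products $A_iB_i$, take disjoint bipartite graphs with sides $I_i,J_i$ and biadjacency matrices $A_i$.
For (a), set $W[v,j]=0$ if $v\in J_i$ and $B_i[v,j]=1$, and set all other entries to $\infty$.
For $u\in I_i$, we have $(A_iB_i)[u,j]=1$ if and only if $(D\star W)[u,j]=1$.
For (b), add sources $s_1,\dots,s_k$ and join $s_j$ to the vertices $v\in J_i$ with $B_i[v,j]=1$.
Then $(A_iB_i)[u,j]=1$ if and only if $\dist(u,s_j)=2$.

For (c), encode the two factors between three layers of sizes $n$, $k$, and $n$.
Add two adjacent vertices, one joined to the first two layers and the other to the last two.
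The ones of the product correspond to the pairs from the outer layers at distance two.
The middle layer and the two new vertices form a vertex cover.
\end{proof}

Thus, a polynomial improvement of Theorem~\ref{thm:multi} for $M=1$, of its special case of $k$ sources, or of Corollary~\ref{cor}(c) for $d=n^{o(1)}$ would compute the corresponding Boolean products polynomially faster than the bound given by $\MM$.
Taking $k=n$ in (c) shows that the exponent $\omega-2$ in Theorem~\ref{thm:tw} cannot be replaced by a smaller constant unless Boolean matrix multiplication has exponent below $\omega$.

\section{Conclusion}

We gave an adaptive algorithm for unweighted APSP parameterized by tree-width, and hence also by tree-depth and vertex integrity.
For at least $k$ sources with arbitrary initial distances, our running time matches a reduction from Boolean matrix multiplication.

The best one could hope for with APSP is $\hO(\MM(n,k,n))$ time on all graphs of tree-width $k$, which would be almost quadratic for $k\le\sqrt n$.
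We have neither proved nor refuted this.
It holds for diameter $n^{o(1)}$, and it holds in general if $\omega=2$.
With the current bounds, the exponent for $k=\sqrt n$ lies between $2$ and $2.0625$.
Proposition~\ref{prop:lower}(a) suggests that a faster algorithm would have to exploit more than a subroutine for $D\star W$ with arbitrary $W$.
It is also open whether Theorem~\ref{thm:multi} extends to $p<k$, which would generalize the result of~\cite{SXY} to every tree-width.

\end{document}
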